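\documentclass[reqno, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pref}{\mathrm{pref}}
\newcommand{\suff}{\mathrm{suff}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\F}{\mathcal{F}_{\mathbf{c}}}
\newcommand{\Pk}{\mathcal{P}^{(k)}_{\mathbf{c}}}

\title[The $k$-abelian complexity of the Cantor sequence]{On the regularity of the $k$-abelian complexity of the Cantor sequence: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cantor sequence; $k$-abelian complexity; regular sequences; templates}
\subjclass[2020]{68R15, 11B85}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Chen, L\"u and Wu that all the $k$-abelian complexity functions of the Cantor sequence are $3$-regular.
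\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the Cantor sequence
\[\mathbf{c}=c_0c_1c_2\cdots=101000101000000000101000101\cdots,\]
the fixed point beginning with $1$ of the morphism
\[\sigma:\ 0\mapsto 000,\quad 1\mapsto 101.\]

We first fix the notation. For a finite word $u$, we write $|u|$ for its length, $|u|_w$ for the number of occurrences of $w$ in $u$, and $\pref_\ell(u)$ and $\suff_\ell(u)$ for its prefix and suffix of length $\ell$. Positions in a word are numbered from $0$. The factors of $\mathbf{c}$ of length $n$ form the set $\F(n)$.

\begin{definition}[see \cite{KSZ13}]
Let $k\geq 1$. For binary words $u,v$ of length at least $k$, the \emph{$k$-abelian equivalence} $u\sim_k v$ means that
\[\pref_{k-1}(u)=\pref_{k-1}(v),\quad \suff_{k-1}(u)=\suff_{k-1}(v),\quad |u|_w=|v|_w\ \text{ for all } w\in\{0,1\}^k.\]
A word shorter than $k$ is equivalent only to itself. The \emph{$k$-abelian complexity} of $\mathbf{c}$ is
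\[\Pk(n)=\Card\big(\F(n)/\!\sim_k\big).\]
\end{definition}

Our first result expresses subsequences of $\Pk$ through one finite family of sequences, which is the same for all $k$.

\begin{theorem}\label{thm:span}
There is a finite family of integer sequences $(N_\pi(n))_{n\geq1}$, $\pi\in\Pi$, with the following property. For all integers $k\geq 1$, $e\geq 0$ and $r$ with $3^e\geq k$ and $0\leq r<3^e$, there are integers $\lambda_\pi=\lambda_\pi(k,e,r)$ such that
\[\Pk(3^en+r)=\sum_{\pi\in\Pi}\lambda_\pi N_\pi(n)\qquad\text{for all } n\geq 1.\]
\end{theorem}

The main theorem of Chen, L\"u and Wu \cite[Theorem 2]{CLW} is an immediate consequence.

\begin{theorem}\label{thm:main}
The sequence $(\Pk(n))_{n\geq 0}$ is $3$-regular for each $k\geq 1$.
\end{theorem}

Regularity is meant in the sense of Allouche and Shallit \cite{AS}.

\begin{definition}
Let $q\geq2$. The \emph{$q$-kernel} of an integer sequence $(f(n))_{n\geq0}$ consists of the subsequences $(f(q^en+r))_{n\geq0}$ with $e\geq0$ and $0\leq r<q^e$. The sequence is \emph{$q$-regular} when these subsequences span a finitely generated $\mathbb{Z}$-module.
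\end{definition}

Greinecker \cite{G15} and Parreau, Rigo, Rowland and Vandomme \cite{PRRV} obtained the $2$-regularity of the $2$-abelian complexity of the Thue--Morse sequence. It was conjectured in \cite{PRRV} that all $k$-abelian complexities of a $q$-automatic sequence are $q$-regular. Allouche, Rampersad, Rigo, Shallit and Stipulanti \cite{ARRSS} have recently disproved this, already for $k=1$. Couvreur et al.\ \cite{CDOPSS} give general positive results, but their hypotheses force the abelian complexity to be bounded, and so exclude $\mathbf{c}$.

The proof of Theorem \ref{thm:main} in \cite{CLW} determines the abelian complexity of $\mathbf{c}$, and uses the special factors of $\mathbf{c}$ to reduce $k$-abelian equivalence to abelian equivalence among factors with a given prefix and suffix. It then counts the classes for each prefix and suffix, through an analysis of the positions at which they can occur. This also yields explicit formulas, which we do not recover. Our proof needs none of these steps. We cut long factors out of words $\sigma^e(u)$ and show that their equivalence is decided by a bounded amount of information about the words $u$. Generators for a module containing the kernel can then be written down directly.

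Decomposing factors along the blocks $\sigma^e(0)$ and $\sigma^e(1)$ is standard and is also done in \cite{CLW}. The information we keep, boundary letters and a difference of letter counts, is a variant of the templates that Currie and Rampersad \cite{CR} introduced to decide abelian power-freeness. Lemma \ref{lem:finite} below is the analogue of their observation that a template has finitely many ancestors. Counting classes by their first members is familiar from the enumeration method of Charlier, Rampersad and Shallit \cite{CRS}, which is applied to $k$-abelian classes in \cite{CDOPSS}. No result of these papers is used below.

Section 2 reduces $k$-abelian equivalence to a finite set of templates. Section 3 counts the classes and proves Theorems \ref{thm:span} and \ref{thm:main}.

\section{From $k$-abelian equivalence to templates}

The word $11$ does not occur in $\mathbf{c}$. Indeed, its first occurrence would have to straddle $\sigma(c_i)$ and $\sigma(c_{i+1})$ for some $i$, and then $c_ic_{i+1}=11$ would be an earlier one.

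For factors $u,v$ of the same length, at least $3$, we define the \emph{boundary} of $u$ and the \emph{template} of $(u,v)$ by
\[\partial u:=\big(\pref_2(u),\suff_3(u)\big)\quad\text{and}\quad \tau(u,v):=\big(\partial u,\ \partial v,\ |u|_1-|v|_1\big).\]
Let $T$ be the set of templates whose last entry has absolute value at most $3$. This set is finite.

For the rest of this section, fix $k,e,r$ as in Theorem \ref{thm:span} and put $L:=3^e\geq k$. An image under $\sigma^e$ is a concatenation of \emph{blocks} of length $L$. Each block is either $\sigma^e(0)=0^L$ or $\sigma^e(1)$, which contains $2^e$ ones.

For $n\geq1$, $u\in\F(n+2)$ and $0\leq a<L$, let $u[a]$ be the factor of $\sigma^e(u)$ of length $Ln+r$ starting at position $a$. It exists because $a+r<2L$. Since $\mathbf{c}=\sigma^e(\mathbf{c})$, the factor of $\mathbf{c}$ of length $Ln+r$ at position $Li+a$ is $u[a]$ with $u=c_i\cdots c_{i+n+1}$. Hence
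\begin{equation}\label{eq:cover}
\F(Ln+r)=\{u[a]\mid u\in\F(n+2),\ 0\leq a<L\}.
\end{equation}
A factor may appear several times in this list, which will do no harm.

\begin{lemma}\label{lem:finite}
Let $n\geq 1$, $u,v\in\F(n+2)$ and $0\leq a,b<L$. If $u[a]\sim_k v[b]$, then $\tau(u,v)\in T$.
\end{lemma}
\begin{proof}
Each $1$ in a word either begins a factor of length $k$ or lies in the suffix of length $k-1$, and not both. So $u[a]$ and $v[b]$ contain the same number $m$ of ones. The word $u[a]$ covers all blocks of $\sigma^e(u)$ except possibly the first one and the last two. Thus
\[2^e(|u|_1-3)\leq m\leq 2^e|u|_1,\]
and likewise for $v$. Both $|u|_1$ and $|v|_1$ therefore lie in the interval $[2^{-e}m,\ 2^{-e}m+3]$.
\end{proof}

\begin{lemma}\label{lem:template}
For all $0\leq a,b<L$, there is a set $R_{a,b}\subseteq T$ such that, for all $n\geq1$ and $u,v\in\F(n+2)$,
\[u[a]\sim_k v[b]\quad\text{if and only if}\quad \tau(u,v)\in R_{a,b}.\]
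\end{lemma}
\begin{proof}
Let $w\in\{0,1\}^k$ with $w\neq0^k$. We count the occurrences of $w$ in $X:=\sigma^e(0u0)$ in two ways.

As $k\leq L$, an occurrence meets at most two consecutive blocks. Since $w$ contains a $1$ and $0u0$ does not contain $11$, it meets exactly one block $\sigma^e(1)$. Every such block stands between two blocks $0^L$, so it is met by exactly $|\sigma^e(010)|_w$ occurrences. Hence $|X|_w=|u|_1\cdot|\sigma^e(010)|_w$.

On the other hand, $X=x\,u[a]\,y$ with $|x|=L+a$ and $|y|=3L-a-r$. Put
\[p:=x\,\pref_{k-1}(u[a])\quad\text{and}\quad s:=\suff_{k-1}(u[a])\,y.\]
Since $u[a]$ has length at least $k$, each occurrence of $w$ in $X$ does exactly one of the following: it starts in $x$, it lies within $u[a]$, or it ends in $y$. So $|X|_w=|p|_w+|u[a]|_w+|s|_w$, which gives
\begin{equation}\label{eq:count}
|u[a]|_w=|u|_1\cdot|\sigma^e(010)|_w-|p|_w-|s|_w.
\end{equation}

Now $p$ is the prefix of $X$ of length $L+a+k-1<3L$, and $s$ is the suffix of $X$ of length $3L-a-r+k-1<4L$. They are therefore determined by $a$ and $\partial u$, and so are $\pref_{k-1}(u[a])$ and $\suff_{k-1}(u[a])$. The same applies to $v[b]$. By \eqref{eq:count}, the differences
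\[|u[a]|_w-|v[b]|_w\qquad(w\neq0^k)\]
are determined by $a$, $b$ and $\tau(u,v)$. So is the difference for $w=0^k$: the two words have the same length, so the differences sum to zero over $w\in\{0,1\}^k$.

Consequently, for given $a$ and $b$, whether $u[a]\sim_k v[b]$ depends only on $\tau(u,v)$, whatever the value of $n$. Let $R_{a,b}$ be the set of templates for which the equivalence holds. Lemma \ref{lem:finite} gives $R_{a,b}\subseteq T$.
\end{proof}

\section{$k$-abelian complexity}

We now define the sequences $N_\pi$. Let $\prec$ be the lexicographic order. The \emph{profile} of a factor $u$ of length at least $3$ is the pair $(\tau(u,u),S(u))$, where
\[S(u):=T\cap\{\tau(u,v)\mid v\in\F(|u|),\ v\prec u\}.\]
Profiles belong to the finite set $\Pi:=\{(t,S)\mid t\in T,\ S\subseteq T\}$. For $\pi\in\Pi$ and $n\geq1$, let
\[N_\pi(n):=\Card\{u\in\F(n+2)\mid u\text{ has profile }\pi\}.\]
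These definitions do not involve $k$, $e$ or $r$.

\begin{proof}[Proof of Theorem \ref{thm:span}]
Fix $k,e,r$, and take $L$ and $R_{a,b}$ from Section 2. Let $n\geq1$. Order the pairs $(u,a)$ with $u\in\F(n+2)$ and $0\leq a<L$, first by $u$ and then by $a$. Call $(u,a)$ \emph{new} if no earlier pair $(v,b)$ satisfies $u[a]\sim_k v[b]$. By \eqref{eq:cover}, each $k$-abelian class of $\F(Ln+r)$ is represented by exactly one new pair. So there are $\Pk(Ln+r)$ new pairs.

Suppose that $u$ has profile $\pi=(t,S)$. The pairs before $(u,a)$ are the $(u,b)$ with $b<a$ and the $(v,b)$ with $v\prec u$. By Lemma \ref{lem:template}, the pair $(u,a)$ is new if and only if
\[t\notin R_{a,b}\ \text{ for all } 0\leq b<a\quad\text{and}\quad S\cap R_{a,b}=\emptyset\ \text{ for all } 0\leq b<L.\]
For each $\pi=(t,S)\in\Pi$, let $\lambda_\pi$ be the number of $a\in\{0,\dots,L-1\}$ satisfying this condition. It depends only on $\pi,k,e,r$. Every $u$ with profile $\pi$ belongs to exactly $\lambda_\pi$ new pairs, and summing over $u$ gives
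\[\Pk(Ln+r)=\sum_{\pi\in\Pi}\lambda_\pi N_\pi(n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N_\pi(0):=0$. By Theorem \ref{thm:span}, every sequence $(\Pk(3^en+r))_{n\geq0}$ of the $3$-kernel with $3^e\geq k$ is an integer combination of the sequences $N_\pi$ and the sequence $(1,0,0,\dots)$. Only finitely many sequences of the kernel have $3^e<k$. Thus the kernel spans a submodule of a finitely generated $\mathbb{Z}$-module, and such a submodule is finitely generated.
\end{proof}

\begin{remark}
Let $q\geq2$, and replace $\sigma$ by $0\mapsto0^q$, $1\mapsto z$, where $z$ is a binary word of length $q$ that begins with $1$ and does not contain $11$. The proofs remain valid with $q^e$ in place of $3^e$ and $(|z|_1)^e$ in place of $2^e$. Hence, for every $k\geq1$, the fixed point beginning with $1$ has a $q$-regular $k$-abelian complexity.
\end{remark}

\end{document}
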